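\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace,hyperref}

\newcommand{\MPD}{\textsc{Min-Per-Deg}\xspace}
\newcommand{\SubEq}{\textsc{Subcode Equivalence}\xspace}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CS}{\mathrm{CoprimeCS}}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pty}{par}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{problem}{Problem}
\newtheorem{observation}{Observation}
\newtheorem{open}{Open Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\sloppy
\title{The Complexity of the Minimal Faithful Permutation Degree\\ for Groups Given by Cayley Tables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
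The \emph{minimal faithful permutation degree} $\mu(G)$ of a finite group $G$ is the least $k$ such that $G$ embeds in $S_k$. For a group of order $n$ given by its multiplication (Cayley) table, $\mu(G)$ can be computed in quasipolynomial time, and it has been open whether polynomial time suffices. We show that it does not, assuming the Exponential Time Hypothesis (ETH).

Our main results are the following, where $\varepsilon>0$ is arbitrary.
\begin{itemize}
\item Under ETH, $\mu(G)$ cannot be computed, or approximated within a factor less than $2$, in time $n^{O((\log\log n)^{1-\varepsilon})}$, even for solvable groups.
\item The hard groups have a central socle contained in a nilpotent normal Hall subgroup. For all such groups, $\mu(G)$ can be computed in time $n^{O(\log\log n)}$.
\item Under ETH, subcode equivalence for binary codes of length $m$ cannot be decided in time $2^{O(m(\log m)^{1-\varepsilon})}$.
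\end{itemize}
\end{abstract}

\section{Introduction}

By Cayley's theorem, every finite group $G$ embeds in a symmetric group. The least $k$ for which $G$ embeds in $S_k$ is the \emph{minimal faithful permutation degree} $\mu(G)$. Its systematic study goes back to Johnson \cite{Joh71}, and Kantor and Luks \cite[Sec.~13, Problem~1]{KL90} raised the question of its computational complexity. The decision problem, \MPD, asks whether $\mu(G)\le k$ for a given group $G$ and integer $k$.

Previous work on this problem has concentrated on algorithms. Das and Thakkar \cite{DT24} gave a Las Vegas polynomial-time algorithm for permutation groups without Abelian normal subgroups. Levet, Srivastava, and Thakkar \cite{LST25} improved this to $\mathsf{NC}$. For nilpotent groups, Elias, Silberman, and Takloo-Bighash \cite{EST10} showed that a greedy algorithm finds $\mu(G)$ once the subgroup lattice is given, although that lattice may have superpolynomial size. For $p$-groups of odd order, $\mu(G)$ is also determined by character-theoretic data \cite{BG11}.

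For an arbitrary group of order $n$ \emph{given by its Cayley table}, the bounds recorded in \cite{DT24,LST25} are space $O(\log^3 n)$ and time $n^{O(\log^2 n)}$. To our knowledge, neither a polynomial-time algorithm nor evidence against one was known. Two related minimization problems do lie in $\mathsf{P}$ in this model: finding a smallest generating set \cite{LT24}, and finding the least degree of a nontrivial, not necessarily faithful, permutation representation \cite{Skr18}. In this paper we show that, under ETH, \MPD does not.

Two remarks explain the form of our result. First, \MPD is in $\mathsf{NP}$, since an embedding is a witness. A superpolynomial lower bound therefore needs some hypothesis. Second, the problem has a quasipolynomial-time algorithm, so it is not $\mathsf{NP}$-hard unless ETH fails. The time bound above is in fact easy to improve, as we show in Appendix~\ref{app}.

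\begin{observation}\label{obs:general}
For every group $G$ of order $n$ given by its Cayley table, $\mu(G)$ can be computed in time $n^{O(\log n)}$.
\end{observation}

\subsection{Our Contributions}

We prove a lower bound for \MPD, and a nearly matching upper bound for a class of groups that contains the hard instances.

\begin{definition}
$\CS$ is the class of finite groups $G$ that have a nilpotent normal Hall subgroup $N$ with $\Soc(G)\le N\cap Z(G)$.
\end{definition}

This class contains every nilpotent group.

\subparagraph*{A superpolynomial lower bound.} Our main result is the following.

\begin{theorem}\label{thm:main}
Assume ETH, and let $\varepsilon>0$. No algorithm solves \MPD for Cayley tables of groups of order $n$ in time $n^{O((\log\log n)^{1-\varepsilon})}$. No algorithm with this running time computes a number $x$ with $\mu(G)\le x<2\mu(G)$. Both statements hold even for solvable groups in $\CS$.
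\end{theorem}

In particular, under ETH, the Cayley table version of \MPD is neither in $\mathsf{P}$ nor $\mathsf{NP}$-complete.

The proof starts from the idea behind the epimorphism test of Grochow, Srivastava, and Thakkar \cite{GST26}, who build on Taunt \cite{Tau55} and on Qiao, Sarma, and Tang \cite{QST11}. In a coprime extension, one can study the normal subgroup and its complement separately, together with the action of one on the other. The action of an elementary Abelian complement is described by a list of characters. Writing these as the columns of a matrix turns a question about groups into a question about matching the columns of linear codes of length $m=O(\log n)$. In \cite{GST26} the resulting question is reduced to code isomorphism, which Babai's algorithm \cite{BCGQ11} solves in time $2^{O(m)}$. We use the same translation in the opposite direction, to encode a column-matching problem that cannot be solved so quickly.

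\subparagraph*{From codes to groups.} For a binary linear code $A\le\F_2^m$ and $\pi\in S_m$, let $A^\pi$ be the code obtained by permuting the coordinates by $\pi$.

\begin{problem}[\SubEq]
Given generating matrices of codes $A,B\le\F_2^m$, decide whether $A^\pi\subseteq B$ for some $\pi\in S_m$.
\end{problem}

\begin{theorem}\label{thm:gadget}
Let $r=521$ and $p=2083$. Given $A,B\le\F_2^m$, one can construct in time $2^{O(m)}$ the Cayley table of a solvable group $G\in\CS$ of order $2^{\Theta(m)}$ such that
\[
\mu(G)=p^{2m+1}(2r)^m\,\frac{|A|\,|B|}{\max_{\pi\in S_m}|A^\pi\cap B|}.
\]
\end{theorem}

The normal Hall subgroup of $G$ is extraspecial, so large core-free subgroups correspond to invariant totally isotropic subspaces of a symplectic module. Such subspaces also play a classical role in the theory of monomial characters \cite{Dad81}. We arrange that an optimal subspace matches the columns of $A$ with those of $B$.

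\subparagraph*{Hardness of subcode equivalence.} \SubEq is a form of Shamir's permuted kernel problem \cite{Sha89}, and it is known to be $\mathsf{NP}$-complete \cite{BGK17}. This is not enough for us, because a lower bound of $2^{\Omega(m)}$ is only polynomial in $|G|$. We show that trying all $m!$ permutations is close to optimal.

\begin{theorem}\label{thm:subcode}
Assume ETH, and let $\varepsilon>0$. Then \SubEq cannot be solved in time $2^{O(m(\log m)^{1-\varepsilon})}$.
\end{theorem}

The proof borrows two ideas. Bundling variables together and guessing how often each value occurs comes from the lower bound of Cygan et al.\ \cite{Cyg17} for subgraph isomorphism. Using induced matchings to send many messages through a shared channel comes from \cite{BLM93,AMS12}, and our matchings are those of Ruzsa and Szemer\'edi \cite{RS78}.

\subparagraph*{A nearly matching algorithm.} The growth rate in Theorem~\ref{thm:main} is essentially the right one for $\CS$.

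\begin{theorem}\label{thm:upper}
Given the Cayley table of a group $G\in\CS$ of order $n$, one can compute $\mu(G)$ and a faithful permutation representation of that degree in time $n^{O(1)}|G/N|^{O(\log\log n)}$, where $N$ is as in the definition of $\CS$. In particular, the time is $n^{O(\log\log n)}$, and it is polynomial for nilpotent groups.
\end{theorem}

Thus, under ETH, the complexity of \MPD on $\CS$ is $n^{(\log\log n)^{1\pm o(1)}}$. For arbitrary groups, a gap remains between Theorem~\ref{thm:main} and Observation~\ref{obs:general}.

\subparagraph*{Organization.} Section~\ref{sec:prelim} fixes notation and recalls the results we use. Section~\ref{sec:condition} expresses the minimal degree of a coprime extension in terms of its two parts. We prove Theorem~\ref{thm:gadget} in Section~\ref{sec:gadget}, Theorems~\ref{thm:subcode} and~\ref{thm:main} in Section~\ref{sec:hard}, and Theorem~\ref{thm:upper} in Section~\ref{sec:upper}. Section~\ref{sec:conclusion} lists open problems.

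\section{Preliminaries}\label{sec:prelim}

All groups are finite, and logarithms are to base $2$. We write $[T]=\{1,\dots,T\}$.

\subparagraph*{Group theory.} The \emph{socle} $\Soc(G)$ is the subgroup generated by the minimal normal subgroups of $G$. The \emph{core} of $H\le G$ is the largest normal subgroup of $G$ contained in $H$. Splitting an action into orbits shows that $\mu(G)$ is the minimum of $\sum_i[G:H_i]$ over all families of subgroups $H_i$ whose cores intersect trivially.

A \emph{normal Hall subgroup} is a normal subgroup whose order is coprime to its index. By the Schur--Zassenhaus theorem, it has a complement, and all its complements are conjugate. A complement can be computed from the Cayley table in polynomial time \cite[Theorem~1]{QST11}.

For a $p$-group $P$, we write $\Phi(P)$ for the Frattini subgroup and $\Omega_1(P)$ for the subgroup generated by the elements of order $p$. We need the following theorem of P.~Hall.

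\begin{lemma}[{\cite[Theorem~5.4.9]{Gor80}}]\label{lem:hall}
Let $P$ be a $p$-group whose characteristic Abelian subgroups are all cyclic. Then $P$ is a central product of subgroups $E$ and $S$, where $E$ is trivial or extraspecial, and either $S$ is cyclic, or $p=2$ and $S$ is dihedral, semidihedral, or generalized quaternion.
\end{lemma}

\subparagraph*{Representation theory.} Let $D$ be a group of order coprime to $p$. By Maschke's theorem, every $\F_pD$-module $X$ is a direct sum of irreducible modules. The sum of all irreducible submodules of one isomorphism type is an \emph{isotypic component}. Every submodule of $X$ is the direct sum of its intersections with these components. Moreover, $X$ lifts to a complex representation of the same dimension, in which each subgroup of $D$ has a fixed space of the same dimension as it has in $X$ \cite[Sec.~15.5]{Ser77}.

A subspace is \emph{totally isotropic} for an alternating form if the form vanishes on it. If the form is nondegenerate, such a subspace has at most half the dimension of the whole space.

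\subparagraph*{The Exponential Time Hypothesis.} ETH \cite{IP01} states that, for some $\delta>0$, no deterministic algorithm solves 3-SAT on $\nu$ variables in time $O(2^{\delta\nu})$. Call a 3-CNF formula \emph{sparse} if each variable occurs in at most three clauses. By the sparsification lemma \cite{IPZ01}, and the usual replacement of each variable by a cycle of copies, ETH rules out $2^{o(\nu)}$-time algorithms for sparse formulas. By repeating literals, we may assume that each clause has exactly three literals.

\section{Condition for the minimal degree of a coprime extension}\label{sec:condition}

The following lemma plays the role for subgroups that the criterion of Taunt \cite{Tau55} plays for isomorphisms and its extension in \cite{GST26} plays for epimorphisms.

\begin{lemma}\label{lem:condition}
Let $G=P\rtimes Q$, where $P$ is a $p$-group and $p\nmid|Q|$. Let $Z\le P$ be a normal subgroup of $G$ of order $p$.
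\begin{enumerate}
\item The largest order of a subgroup $H\le G$ with $H\cap Z=1$ equals the maximum of $|W||D|$ over all $W\le P$ and $D\le Q$ such that $W\cap Z=1$ and $D$ normalizes $W$.
\item If $Z$ is the only minimal normal subgroup of $G$, then $\mu(G)$ is $|G|$ divided by this maximum.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $W$ and $D$, the subgroup $WD$ has order $|W||D|$ and meets $P$ in $W$, so it meets $Z$ trivially. Conversely, let $H\cap Z=1$. The subgroup $W=H\cap P$ is a normal Hall subgroup of $H$, so it has a complement $D$ in $H$. Both $D$ and $Q\cap PD$ are complements of $P$ in $PD$, so they are conjugate. After conjugating $H$, we therefore have $D\le Q$. This proves (1).

For (2), a subgroup meeting $Z$ trivially has trivial core. Conversely, in any faithful action $Z$ moves some point. The stabilizer $H$ of that point meets $Z$ trivially, and the degree is at least $[G:H]$.
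\end{proof}

\section{Minimal degree and common subcodes}\label{sec:gadget}

In this section we prove Theorem~\ref{thm:gadget}. Of the numbers $r=521$ and $p=2083$, we use only that they are prime, that $p+1=4r$, and that $r\ge 8^3$.

\subsection{The construction}

Let $K=\F_{p^2}$, and write $\bar x=x^p$. Regard $K$ as a plane over $\F_p$ with a nonzero alternating form $\omega$. Every $\F_p$-linear map $\phi\colon K\to K$ satisfies $\omega(\phi x,\phi x')=\det(\phi)\,\omega(x,x')$. We identify $\beta\in K$ with multiplication by $\beta$, which has determinant $\beta^{p+1}$. The map $x\mapsto\bar x$ has determinant $-1$.

Choose $\zeta\in K$ of order $r$ and $\eta\in K$ with $\eta^{p+1}=-1$. Then $\bar\zeta=\zeta^{-1}\ne\zeta$, so $\F_p[\zeta]=K$. The map $j\colon x\mapsto\eta\bar x$ has determinant $1$ and satisfies $j^2=-1$ and $j\zeta j^{-1}=\zeta^{-1}$. Put
\[
Y_0=\langle-1,\zeta\rangle,\qquad Y=Y_0\cup Y_0j.
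\]
Then $Y_0$ is cyclic of order $2r$, and $Y$ is a dicyclic group of order $4r$ preserving $\omega$. Let $\pty\colon Y\to\F_2$ be the homomorphism with kernel $Y_0$. Thus $\pty(y)=0$ if and only if $y$ is $K$-linear.

The next lemma will ensure that nothing is gained by matching two columns of the same code.

\begin{lemma}\label{lem:sign}
Let $\phi\colon K\to K$ be $\F_p$-linear, with $\det\phi=-1$ and $\phi\zeta\phi^{-1}=\zeta^{\pm1}$. Then $\phi y\phi^{-1}\notin Y$ for every $y\in Y\setminus Y_0$.
\end{lemma}

\begin{proof}
Replacing $\phi$ by $j\phi$ if necessary, we may assume that $\phi$ commutes with $\zeta$. Then $\phi$ is multiplication by some $\beta\in K$, and $\beta^{4r}=\beta^{p+1}=-1$. For $y\in Y\setminus Y_0$ we have $\phi y\phi^{-1}=(\beta/\bar\beta)y=-\beta^2y$. If this lies in $Y$, then $-\beta^2\in Y_0$. Hence $\beta^{4r}=(-\beta^2)^{2r}=1$, a contradiction.
\end{proof}

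Let $I=I_+\sqcup I_-$, where the two \emph{sides} $I_+$ and $I_-$ are copies of $[m]$. Set $s_i=\pm1$ for $i\in I_\pm$. Let $C=A\oplus B\le\F_2^I$, with $A$ placed on $I_+$ and $B$ on $I_-$. Let $V=\bigoplus_{i\in I}K_i$ be a sum of copies of $K$, with the nondegenerate alternating form
\[
\langle v,v'\rangle=\sum_{i\in I}s_i\,\omega(v_i,v'_i).
\]
Define
\[
Q=\{y\in Y^I:(\pty(y_i))_{i\in I}\in C\}.
\]
This group has order $(2r)^{2m}|A||B|$. It acts faithfully on $V$, coordinate by coordinate, and preserves the form.

Let $P=V\times\F_p$, with the product
\[
(v,a)(v',a')=\bigl(v+v',\,a+a'+\tfrac12\langle v,v'\rangle\bigr).
\]
The commutator of these two elements is $(0,\langle v,v'\rangle)$, so $P$ is extraspecial with center $Z=\{0\}\times\F_p$. Let $Q$ act on $P$ by $y(v,a)=(yv,a)$, and put $G=P\rtimes Q$. Then $G$ is solvable,
\begin{equation}\label{eq:order}
|G|=p^{4m+1}(2r)^{2m}|A||B|=2^{\Theta(m)},
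\end{equation}
and its Cayley table can be written down in time $2^{O(m)}$.

A normal subgroup of $G$ that meets $P$ nontrivially contains $Z$. A normal subgroup that meets $P$ trivially centralizes $P$, so it acts trivially on $V=P/Z$. It then lies in $P$, and so is trivial. Hence $Z$ is the only minimal normal subgroup of $G$. Since $Z$ is central, $G\in\CS$.

\subsection{Proof of Theorem~\ref{thm:gadget}}

For a bijection $\pi\colon I_+\to I_-$, let
\[
C_\pi=\{c\in C:c_i=c_{\pi(i)}\text{ for all }i\in I_+\}.
\]
Then $C_\pi\cong A^\pi\cap B$. Define $\kappa$ by $2^\kappa=\max_\pi|C_\pi|$.

A subgroup of $P$ meeting $Z$ trivially projects isomorphically onto a totally isotropic subspace of $V$. Conversely, each totally isotropic subspace $W$ gives such a subgroup, namely $W\times\{0\}$. By Lemma~\ref{lem:condition} and \eqref{eq:order}, it therefore suffices to prove that
\begin{equation}\label{eq:target}
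\max|W||D|=p^{2m}(2r)^m2^\kappa,
\end{equation}
where $D$ ranges over the subgroups of $Q$, and $W$ over the $D$-invariant totally isotropic subspaces of $V$.

\subparagraph*{The value is attained.} Choose $\pi$ with $|C_\pi|=2^\kappa$, and let
\[
W=\{v\in V:v_i=v_{\pi(i)}\text{ for all }i\in I_+\},\qquad
D=\{y\in Q:y_i=y_{\pi(i)}\text{ for all }i\in I_+\}.
\]
The subspace $W$ is $D$-invariant. It is totally isotropic because $s_{\pi(i)}=-s_i$. We have $|W|=p^{2m}$ and $|D|=(2r)^m2^\kappa$.

\subparagraph*{The value is not exceeded.} Let $(W,D)$ be any admissible pair. Put $D_r=D\cap\langle\zeta\rangle^I$, and let $\chi_i\colon D_r\to\langle\zeta\rangle$ be the $i$-th coordinate map. We regard $D_r$ as a linear code over $\F_r$ whose columns are the characters $\chi_i$. Write $i\sim i'$ if $\chi_{i'}=\chi_i^{\pm1}$.

If $\chi_i\ne1$, then $K_i$ is an irreducible $\F_pD_r$-module. After extending scalars to $K$, the module $K_i$ splits into the characters $\chi_i$ and $\chi_i^{-1}$. Hence $K_i\cong K_{i'}$ if and only if $i\sim i'$. So the isotypic components of $V$ under $D_r$ are the spaces $V_J=\bigoplus_{i\in J}K_i$, where $J$ ranges over the equivalence classes. It follows that $W=\bigoplus_JW_J$, where $W_J=W\cap V_J$. Each $V_J$ is $D$-invariant and nondegenerate. Hence $W_J$ is $D$-invariant and $\dim W_J\le|J|$.

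Call a class $J$ whose characters are nontrivial
\begin{itemize}
\item \emph{good} if $|J|=2$ and $W_J\ne0$;
\item \emph{poor} if $|J|\le2$ and $W_J=0$;
\item \emph{large} if $|J|\ge3$.
\end{itemize}
These cases are exhaustive, because a single $K_i$ is irreducible and not totally isotropic. Let $g$, $u$, and $\ell$ be the numbers of good, poor, and large classes, and put $e=m-g$. Exactly $2e$ indices lie outside the good classes, so $u+3\ell\le2e$. An element of $D_r$ is determined by one coordinate from each class with nontrivial characters. Therefore
\begin{equation}\label{eq:first}
|W|\le p^{2m-u},\qquad |D_r|\le r^{g+u+\ell}.
\end{equation}

\begin{claim}\label{claim:good}
Let $J=\{i,i'\}$ be a good class, and let $y\in D$. Then $\pty(y_i)=\pty(y_{i'})$, and this parity is $0$ if $i$ and $i'$ lie on the same side. Moreover, if $y_i=\pm1$, then $y_{i'}=y_i$.
\end{claim}

\begin{proof}
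The nonzero $D_r$-module $W_J$ has dimension at most $2$, so it is irreducible of dimension $2$. Being totally isotropic, it is neither $K_i$ nor $K_{i'}$. Hence it is the graph of an $\F_p$-linear bijection $\phi\colon K_i\to K_{i'}$. Invariance of $W_J$ means that $y_{i'}=\phi y_i\phi^{-1}$ for all $y\in D$, which gives the last assertion.

Taking $y\in D_r$ with $y_i=\zeta$, we get $\phi\zeta\phi^{-1}=\zeta^{\pm1}$. Conjugation by $\phi$ thus normalizes $K$ and preserves $K$-linearity, so the two parities agree. Finally, isotropy of $W_J$ gives $s_i+s_{i'}\det\phi=0$. If $s_i=s_{i'}$, then $\det\phi=-1$, and Lemma~\ref{lem:sign} shows that $y_i\in Y_0$.
\end{proof}

Let $C'\le C$ be the image of $D$ under the coordinatewise parity map. The kernel of this map is $D\cap Y_0^I=D_r\times D_2$, where $D_2=D\cap\{\pm1\}^I$. By Claim~\ref{claim:good}, each element of $D_2$ is constant on each good class. Hence
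\begin{equation}\label{eq:second}
|D_2|\le2^{g+2e}=2^{m+e}.
\end{equation}

To bound $|C'|$, choose a bijection $\pi\colon I_+\to I_-$ that matches the two members of every good class meeting both sides. By Claim~\ref{claim:good}, the equation $c_i=c_{\pi(i)}$ holds on $C'$ for these pairs. It also holds when $i$ and $\pi(i)$ both lie in good classes contained in a single side, since both coordinates then vanish on $C'$. Every remaining pair contains one of the $2e$ indices outside the good classes. So $C'\cap C_\pi$ has codimension at most $2e$ in $C'$, and
\begin{equation}\label{eq:third}
|C'|\le2^{\kappa+2e}.
\end{equation}

We multiply \eqref{eq:first}, \eqref{eq:second}, and \eqref{eq:third}, and use $g=m-e$ and $\ell\le(2e-u)/3$. This gives
\[
\frac{|W||D|}{p^{2m}(2r)^m2^\kappa}
\le p^{-u}\,r^{u+\ell-e}\,8^e
\le\left(\frac{r^{2/3}}{p}\right)^{u}\left(\frac{8}{r^{1/3}}\right)^{e}\le1.
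\]
This proves \eqref{eq:target}, and with it Theorem~\ref{thm:gadget}. \qed

\section{Hardness of subcode equivalence}\label{sec:hard}

In this section we prove Theorem~\ref{thm:subcode} and deduce Theorem~\ref{thm:main}. The reduction passes through an intermediate problem.

\begin{definition}
A \emph{word system} of width $w$ has unknowns $\xi_1,\dots,\xi_k\in\F_2^w$ and $M$ constraints
\[
\sum_{i\in I_c}\xi_i\in S_c\qquad(c\in[M]),
\]
where $I_c\subseteq[k]$ and the sets $S_c\subseteq\F_2^w$ are listed explicitly. The distinct sets among the $S_c$ are the \emph{kinds} of the system.
\end{definition}

We first pack a formula with $\nu$ variables into a word system with about $\nu/\log\nu$ constraints. We then turn each constraint into $O(1)$ columns of a code.

\subsection{From formulas to word systems}

We use Behrend's construction \cite{Beh46} in the following form. A proof is included in Appendix~\ref{app}.

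\begin{lemma}\label{lem:behrend}
For $T\ge2$, the integers strictly between $-T$ and $T$ can be colored, in time polynomial in $T$, with $R=2^{O(\sqrt{\log T})}$ colors so that the following holds. If $x,y,z$ have the same color and $x+y=2z$, then $x=y=z$.
\end{lemma}

\begin{lemma}\label{lem:words}
Let $F$ be a sparse formula with $\nu$ variables. Let $2\le T\le\sqrt\nu$, let $R$ be as in Lemma~\ref{lem:behrend}, and put $w=9RT$. In time $\nu^{O(1)}2^{O(w)}$, one can construct a word system of width $w$ that is solvable if and only if $F$ is satisfiable. It has $O(R\nu/T)$ constraints and at most $3(2w+1)^w$ kinds.
\end{lemma}

\begin{proof}
We may assume that every variable occurs in some clause.

\emph{Types.} Give each variable $v$ a \emph{type} $\sigma(v)\in[T]$, using each type at most $\lceil\nu/T\rceil$ times. Put
\[
\Lambda=\left\lceil\frac{12\lceil\nu/T\rceil}{T}\right\rceil=O(\nu/T^2).
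\]
We now give the clauses $c$ types $\tau(c)\in[T]$, one at a time. The \emph{load} of a pair $(\sigma,\tau)$ is the number of clauses of type $\tau$ that contain a variable of type $\sigma$. For fixed $\sigma$, the loads sum to at most $3\lceil\nu/T\rceil\le\Lambda T/4$. Hence at most $T/4$ of them have reached $\Lambda$. A clause involves at most three variable types, so we can always choose its type while keeping every load at most $\Lambda$.

\emph{Bundles.} Two variables of the same type \emph{conflict} if they occur in clauses of the same type. Two clauses of the same type \emph{conflict} if they contain variables of the same type. A variable has fewer than $9\Lambda$ conflicts, and a clause has fewer than $3\Lambda$. Greedy coloring therefore partitions the variables, and likewise the clauses, into $O(\Lambda T)=O(\nu/T)$ conflict-free \emph{bundles}, each of a single type. These have the following properties.
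\begin{enumerate}
\item[(B1)] For each $\tau$, at most one variable of a given variable bundle occurs in a clause of type $\tau$.
\item[(B2)] For each $\sigma$, at most one clause of a given clause bundle contains a variable of type $\sigma$. In particular, a clause bundle has at most $T$ clauses.
\end{enumerate}

\emph{Slots.} Index the $w$ coordinates of a word by triples $(h,\rho,z)$, where $h\in[3]$, $\rho\in[R]$, and $-T<z\le2T$. An \emph{occurrence} is a pair $(c,h)$ of a clause and a position in it. Let $v$ be the variable in that position, and let $\rho$ be the color of $\tau(c)-\sigma(v)$. The \emph{channel} of the occurrence is $(h,\rho)$, and its \emph{slot} is the coordinate
\[
(h,\ \rho,\ 2\tau(c)-\sigma(v)).
\]
Among occurrences of variables from one bundle, the slot determines $\tau(c)$, and hence $v$ by (B1). Among occurrences in one clause bundle, the slot determines $h$ and $\sigma(v)$, and hence the occurrence by (B2).

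\emph{Constraints.} There is an unknown $\xi_X$ for each variable bundle $X$, and an unknown $\xi_\Gamma$ for each clause bundle $\Gamma$. Let $\mathcal N(\Gamma,h,\rho)$ be the set of bundles containing the variable of some occurrence in $\Gamma$ with channel $(h,\rho)$. We impose the following constraints.
\begin{enumerate}
\item[(a)] For each $X$: the word $\xi_X$ is constant on the slots of each variable of $X$, and is zero in all other coordinates.
\item[(b)] For each $\Gamma$: every clause of $\Gamma$ is satisfied by the bits of $\xi_\Gamma$ in its three slots.
\item[(c)] For each $\Gamma$ and each channel $(h,\rho)$: the word $\xi_\Gamma+\sum_{X\in\mathcal N(\Gamma,h,\rho)}\xi_X$ vanishes in the slots of the occurrences in $\Gamma$ with that channel.
\end{enumerate}
There are $O(R\nu/T)$ constraints. A kind in (a) is specified by a map from the coordinates to $\{0,\dots,w\}$. A kind in (b) is specified by a list of at most $3T\le w$ signed coordinates. A kind in (c) is specified by a set of coordinates. So there are at most $3(2w+1)^w$ kinds.

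\emph{Correctness.} Choices of the words $\xi_X$ satisfying (a) correspond to truth assignments $\alpha$. Fix an occurrence $(c,h)$ in $\Gamma$, with variable $v\in X$ and channel $(h,\rho)$. Write $\sigma=\sigma(v)$ and $\tau=\tau(c)$. The word $\xi_X$ holds $\alpha(v)$ in the slot of this occurrence. We claim that no other bundle in $\mathcal N(\Gamma,h,\rho)$ uses this slot.

Suppose that $X'\in\mathcal N(\Gamma,h,\rho)$ has type $\sigma'$ and uses the slot for an occurrence in a clause of type $\tau'$. Then $2\tau'-\sigma'=2\tau-\sigma$, that is,
\[
(\tau-\sigma)+(\tau-\sigma')=2(\tau'-\sigma').
\]
The numbers $\tau-\sigma$ and $\tau'-\sigma'$ have color $\rho$ by the definition of the slot. The number $\tau-\sigma'$ has color $\rho$ because $X'\in\mathcal N(\Gamma,h,\rho)$. Lemma~\ref{lem:behrend} now gives $\sigma'=\sigma$. The bundle $X'$ contains the $h$-th variable of some clause of $\Gamma$, and by (B2) that clause is $c$. So $X'=X$, as claimed.

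Consequently, (c) says exactly that $\xi_\Gamma$ holds, in the slot of each occurrence in $\Gamma$, the value under $\alpha$ of the corresponding variable. These slots are distinct, so (c) can be met for every $\alpha$. Then (b) holds if and only if $\alpha$ satisfies $F$.
\end{proof}

\subsection{From word systems to codes}

\begin{lemma}\label{lem:codes}
Consider a word system of width $w$ with $M$ constraints and $t_0$ kinds. One can list at most $(M+1)^{2t_02^w}$ instances of \SubEq, each of length $O(M+t_0^2)$, such that the system is solvable if and only if some instance is positive. The time per instance is polynomial in $2^w$ and the size of the system.
\end{lemma}

\begin{proof}
Put $s=\max\{\lceil M/t_0\rceil,\,4t_0+1\}$. Split the constraints of each kind into \emph{classes} of size at most $s$, using $t\le2t_0$ classes in all. Let $S_\theta$ be the kind of class $\theta\in[t]$. Put $q=2t+1\le s$, and let $e_1,\dots,e_q$ be the standard basis of $\F_2^q$.

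\emph{The columns.} Each column of our codes has a \emph{tag} in $\F_2^q$.
\begin{itemize}
\item A constraint $c$ of class $\theta$ has two columns $(c,0)$ and $(c,1)$. Their tags are $e_{2\theta-1}+e_q$ and $e_{2\theta}+e_q$, respectively.
\item For each $j\in[q]$, there is a \emph{block} of $s+j$ columns, all with tag $e_j$.
\end{itemize}
The length is at most $2M+2sq=O(M+t_0^2)$.

\emph{The code $B$.} Each $x\in\F_2^k$ defines a vector with entry $\sum_{i\in I_c}x_i$ in both columns of each constraint $c$, and with entry $0$ on the blocks. Let $B_0$ be the space of these vectors. Let $B$ be spanned by $B_0$ and the $q$ rows of the matrix whose columns are the tags.

\emph{The codes $A$.} A \emph{histogram} chooses, for each class $\theta$, a multiset of elements of $S_\theta$ whose size is the size of the class. There are at most $(M+1)^{t2^w}$ histograms, and each gives one instance. Distribute each multiset arbitrarily over its class, so that constraint $c$ receives a word $d_c$.

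Now give each column a \emph{label} in $\F_2^q\times\F_2^w$. The first part of the label is the tag. The second part, the \emph{data}, is $d_c$ for the two columns of $c$ and is $0$ on the blocks. Let $A$ be the row space of the matrix whose columns are the labels. The instance $(A,B)$ is positive if and only if the labels can be rearranged so that every row lies in $B$.

\emph{Completeness.} Suppose that the system has a solution, and take the histogram of its values $\sum_{i\in I_c}\xi_i$. Permute the pairs of labels within each class so that the columns of $c$ carry the value of constraint $c$. The tag rows are unchanged, so they lie in $B$. The data rows now lie in $B_0$.

\emph{Soundness.} Suppose that some rearrangement $\lambda$ of the labels has all its rows in $B$. Write each row as an element of $B_0$ plus a combination of tag rows, and collect the coefficients. This yields vectors $x_1,\dots,x_k,u_1,\dots,u_q\in\F_2^q\times\F_2^w$ such that $\lambda$ equals $u_j$ throughout block $j$, and
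\begin{equation}\label{eq:labels}
\lambda(c,a)=\sum_{i\in I_c}x_i+u_{2\theta-1+a}+u_q
\end{equation}
for each constraint $c$ of class $\theta$ and each $a\in\{0,1\}$.

A label whose tag has weight two occurs at most $s$ times, while $(e_j,0)$ occurs exactly $s+j$ times. Block $j$ needs $s+j$ equal labels. Hence $u_j=(e_{f(j)},0)$ for some $f(j)\ge j$. Any two blocks together have more than $2s$ columns, and no label occurs more than $2s$ times. So $f$ is injective, and it is therefore the identity.

The blocks thus use up all labels whose tags have weight one. By \eqref{eq:labels},
\[
\lambda(c,0)+\lambda(c,1)=(e_{2\theta-1}+e_{2\theta},\,0).
\]
It follows that the tags of these two labels are $e_{2\theta-1}+e_q$ and $e_{2\theta}+e_q$, in some order. Both labels therefore came from class $\theta$, and their data lies in $S_\theta$.

Let $\xi_i$ be the data part of $x_i$. The data parts of the $u_j$ are zero, so \eqref{eq:labels} shows that the data of $\lambda(c,0)$ is $\sum_{i\in I_c}\xi_i$. Hence the $\xi_i$ solve the system.
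\end{proof}

\subsection{Proofs of Theorems~\ref{thm:subcode} and~\ref{thm:main}}

\noindent\textbf{Proof of Theorem~\ref{thm:subcode}.}
We may assume that $\varepsilon<1$ is rational. Given a sparse formula with $\nu$ variables, where $\nu$ is large, apply Lemma~\ref{lem:words} with $T=\lfloor(\log\nu)^{1-\varepsilon/4}\rfloor$. Then $R=(\log\nu)^{o(1)}$ and $w\log w=o(\log\nu)$. Hence both $2^w$ and the number of kinds are $\nu^{o(1)}$.

Lemma~\ref{lem:codes} now produces $2^{o(\nu)}$ instances of \SubEq, each of length
\[
m=O(R\nu/T)+\nu^{o(1)}=O\bigl(\nu/(\log\nu)^{1-\varepsilon/2}\bigr).
\]
For this length, $m(\log m)^{1-\varepsilon}=O(\nu/(\log\nu)^{\varepsilon/2})=o(\nu)$. An algorithm running in time $2^{O(m(\log m)^{1-\varepsilon})}$ would therefore decide all the instances, and so the formula, in time $2^{o(\nu)}$. This contradicts ETH. \qed

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm:main}.}
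We may assume that $\varepsilon<1$. Given $A,B\le\F_2^m$, construct the group $G$ of Theorem~\ref{thm:gadget}, and put $k=p^{2m+1}(2r)^m|B|$.

If $A^\pi\subseteq B$ for some $\pi$, then $\mu(G)=k$. Otherwise every $A^\pi\cap B$ is a proper subspace of $A^\pi$, and so $\mu(G)\ge2k$. Either kind of algorithm in the statement distinguishes these two cases. Since $n=|G|=2^{\Theta(m)}$, the total running time would be
\[
2^{O(m)}+n^{O((\log\log n)^{1-\varepsilon})}=2^{O(m(\log m)^{1-\varepsilon})}.
\]
This contradicts Theorem~\ref{thm:subcode}. \qed

\section{Computing the minimal degree of groups in $\CS$}\label{sec:upper}

In this section we prove Theorem~\ref{thm:upper}. By Lemma~\ref{lem:condition}, the main task is to optimize over pairs $(W,D)$. We show that $O(\log\log n)$ elements of $D$ determine which subgroups $W$ it normalizes, and that the best $W$ for a given $D$ can be found in polynomial time. The first of these lemmas is in the spirit of the Alon--Roichman theorem \cite{AR94}.

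\begin{lemma}\label{lem:few}
Let a group $D$ of order coprime to $p$ act on a group $P$ of order $p^d$, where $d\ge1$. Then $D$ has a subgroup $D_0$, generated by at most $2\log d+1$ elements, such that every $D_0$-invariant subgroup of $P$ is $D$-invariant.
\end{lemma}

\begin{proof}
Let $U$ be the direct sum of the composition factors of $P$ as a group with operators $D$. These factors are irreducible $\F_pD$-modules, and $\dim U=d$. The group $D$ acts on $\End(U)$ by conjugation. Lift this module to a unitary complex representation, and let $\mathcal H$ be the orthogonal complement of its $D$-fixed space. Then $\dim\mathcal H\le d^2$, and $\sum_{g\in D}g$ acts as zero on $\mathcal H$.

Let $F\le\mathcal H$ be a subspace of dimension $f$, with orthogonal projection $\Pi$. Let $f_g$ be the dimension of the space of vectors in $F$ fixed by $g$. Computing the trace in an orthonormal basis of $F$ that extends a basis of this space gives
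\[
\operatorname{Re}\tr(\Pi g)\ge f_g-(f-f_g).
\]
Since $\sum_{g\in D}\tr(\Pi g)=0$, some $g$ has $f_g\le f/2$. Starting from $F=\mathcal H$ and halving repeatedly, we find at most $2\log d+1$ elements with no common nonzero fixed vector in $\mathcal H$. Let $D_0$ be the subgroup they generate. Then $\End_{D_0}(U)=\End_D(U)$.

It follows that $\Hom_{D_0}(S,S')=\Hom_D(S,S')$ for all irreducible summands $S,S'$ of $U$. So $\End_{D_0}(X)=\End_D(X)$ whenever $X$ is a direct sum of copies of such summands. By Maschke's theorem, every $D_0$-submodule of $X$ is the image of a $D_0$-endomorphism. Every $D_0$-submodule of $X$ is therefore $D$-invariant.

Now let $W\le P$ be $D_0$-invariant, and let $P_1$ be the smallest $D$-invariant subgroup containing $W$. By the Jordan--H\"older theorem for groups with operators, the previous paragraph applies to $X=P_1/\Phi(P_1)$. Hence $W\Phi(P_1)$ is $D$-invariant, so it equals $P_1$. This forces $W=P_1$.
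\end{proof}

\begin{lemma}\label{lem:bestW}
Let a group $D$ of order coprime to $p$ act on a $p$-group $P$. Let $Z\le Z(P)$ have order $p$ and be centralized by $D$. Then a largest $D$-invariant subgroup $W\le P$ with $W\cap Z=1$ can be computed in time polynomial in $|P|$ and $|D|$.
\end{lemma}

\begin{proof}
We first look for a $D$-invariant elementary Abelian normal subgroup $A$ of $P$ that properly contains $Z$. It suffices to test, for each $x\in P\setminus Z$, the subgroup generated by $Z$ and the conjugates of $x$ in $P\rtimes D$. Let $W$ denote an optimal subgroup.

\emph{Case 1: such a subgroup $A$ exists.} The subgroup $Z$ has $|A|/p$ complements in $A$, and these are easily listed. For each $D$-invariant complement $B$, we recursively solve the instance given by the group $N_P(B)/B$ and its central subgroup $A/B$. The preimage in $P$ of each answer is $D$-invariant and meets $A$ in $B$, so it meets $Z$ trivially. We return the largest of these preimages.

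To see that this is optimal, use Maschke's theorem to choose a $D$-invariant complement $B$ containing $W\cap A$. The group $W$ permutes the complements of $Z$ in $A$ that contain $W\cap A$, and there are $|B|/|W\cap A|$ of them. Hence $[W:N_W(B)]\le|B|/|W\cap A|$. The subgroup $W'=B\,N_W(B)$ is $D$-invariant, lies in $N_P(B)$, and satisfies $W'\cap A=B$. So $W'/B$ is admissible for the instance given by $B$. Finally,
\[
|W'|=\frac{|B|\,|N_W(B)|}{|W\cap A|}\ge|W|.
\]

\emph{Case 2: no such subgroup exists.} We show that $|W|\le2$, so that exhaustive search finds $W$. If $X$ is a characteristic Abelian subgroup of $P$, then $\Omega_1(X)Z=Z$ by the case assumption, so $X$ is cyclic. Write $P=ES$ as in Lemma~\ref{lem:hall}. Since $Z(P)$ is cyclic, $Z(E)\le Z$. Let $S_1\le S$ be cyclic of index at most $2$, and put $Z_2=\{x\in P:[x,P]\le Z\}$. This is a $D$-invariant subgroup containing $E$.

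We claim that every element $x=es$ of order $p$, with $e\in E$ and $s\in S_1$, lies in $Z_2$. If $S$ is cyclic, then $s$ is central, and the claim is clear. Otherwise $p=2$ and $s^2=e^{-2}\in Z$. Thus $\langle s\rangle$ is a normal subgroup of $P$ of order at most $4$, and $[s,P]\le\langle s^2\rangle\le Z$. This proves the claim.

Suppose that $|W|>2$. Then $W$ meets $ES_1$ nontrivially, so $W_2=W\cap Z_2\ne1$. The group $W_2$ is Abelian, because its commutators lie in $W\cap Z=1$. Hence $\Omega_1(W_2)Z$ is elementary Abelian and $D$-invariant, and it properly contains $Z$. It is normal in $P$, because it lies between $Z$ and $Z_2$. This contradicts the case assumption.

\emph{Running time.} In Case 1, put $b=|A|/p\ge2$. There are at most $b$ recursive calls, each on a group of order at most $|P|/b$. So the recursion has depth at most $\log|P|$, and the orders of the groups at any one depth sum to at most $|P|$. The total time is polynomial.
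\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:upper}.}
Let $S=\Soc(G)$. It is central and has squarefree exponent. A family of subgroups $H_i$ gives a faithful action if and only if $\bigcap_i(H_i\cap S)=1$.

We first reduce to one orbit at a time, by the replacement and greedy arguments of \cite{Joh71,EST10}; see also \cite{Bec12} for groups with central socle. Subgroups $H_i$ containing $S$ may be discarded from a faithful family. Suppose that $H\cap S$ is a proper subgroup of $S$ that is not maximal. Then $H\cap S=S_1\cap S_2$ for two strictly larger subgroups $S_1,S_2\le S$. Replacing $H$ by $HS_1$ and $HS_2$ preserves faithfulness, since $HS_i\cap S=S_i$. It does not increase the degree, since each new index is at most $[G:H]/2$.

We may therefore assume that every $H_i\cap S$ is maximal in $S$. For a maximal subgroup $M$ of $S$, define
\[
\operatorname{cost}(M)=\min\{[G:H]:H\cap S=M\}.
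\]
The maximal subgroups of index $p$ correspond to the hyperplanes of the Sylow $p$-subgroup of $S$, which is a vector space over $\F_p$. A family of maximal subgroups has trivial intersection if and only if, for every $p$, the corresponding linear forms span the dual space. Once the costs are known, $\mu(G)$ is found by greedily choosing a basis of minimum cost for each $p$.

It remains to compute $\operatorname{cost}(M)$, and a subgroup attaining it, for each of the at most $n$ subgroups $M$. Let $[S:M]=p$. Since $S\le N$ and $N$ is a nilpotent normal Hall subgroup, $G$ has a normal Sylow $p$-subgroup. We can thus compute a decomposition $G/M=P\rtimes Q$, where $P$ is a $p$-group and $p\nmid|Q|$. We need a largest subgroup of $G/M$ that meets the central subgroup $Z=S/M$ trivially.

Write $|P|=p^d$. For each tuple of $\lfloor2\log d\rfloor+1$ elements of $Q$, apply Lemma~\ref{lem:bestW} to the subgroup generated by the tuple. Let $W$ be the result, and form $W\,N_Q(W)$, which meets $Z$ trivially. We keep the largest subgroup obtained.

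To prove correctness, let $(W^*,D^*)$ be an optimal pair in Lemma~\ref{lem:condition}. One of our tuples generates the subgroup $D_0\le D^*$ given by Lemma~\ref{lem:few}. Since $W^*$ is $D_0$-invariant, the subgroup $W$ computed for this tuple has $|W|\ge|W^*|$. By Lemma~\ref{lem:few}, we also have $D^*\le N_Q(W)$. So $W\,N_Q(W)$ is optimal.

The elements of a tuple matter only modulo $C_Q(P)$. This centralizer contains the image of the Hall $p'$-subgroup of $N$, so its index in $Q$ is at most $|G/N|$. Since $d\le\log n$, it is enough to try $|G/N|^{O(\log\log n)}$ tuples, and each takes polynomial time. The action of $G$ on the cosets of the selected subgroups is the required representation. \qed

\section{Conclusion and open problems}\label{sec:conclusion}

Under ETH, the minimal faithful permutation degree cannot be computed from a Cayley table in polynomial time. For $\CS$ we have determined the exponent of the running time up to a factor $(\log\log n)^{o(1)}$. For arbitrary groups we have not determined it.

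\begin{open}
Can $\mu(G)$ be computed in time $n^{o(\log n)}$ for all groups, or for all solvable groups?
\end{open}

Our algorithm uses both conditions in the definition of $\CS$. Coprimality is needed for Lemma~\ref{lem:few}. Centrality of the socle is needed for the reduction to subgroups of prime index in the socle, and for the count of complements in Lemma~\ref{lem:bestW}.

\begin{open}
Does ETH rule out time $2^{o(m\log m)}$ for \SubEq?
\end{open}

By Theorems~\ref{thm:gadget} and~\ref{thm:upper}, a positive answer would show that, under ETH, the complexity of \MPD on $\CS$ is exactly $n^{\Theta(\log\log n)}$.

\begin{open}
Is \MPD in $\mathsf{P}$ for Cayley tables of metabelian groups, or of groups with Abelian Sylow subgroups?
\end{open}

\begin{thebibliography}{BCGQ11}

\bibitem[AMS12]{AMS12} N.~Alon, A.~Moitra, and B.~Sudakov. Nearly complete graphs decomposable into large induced matchings and their applications. In \emph{STOC}, 2012.

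\bibitem[AR94]{AR94} N.~Alon and Y.~Roichman. Random Cayley graphs and expanders. \emph{Random Structures Algorithms} 5, 1994.

\bibitem[BCGQ11]{BCGQ11} L.~Babai, P.~Codenotti, J.~A. Grochow, and Y.~Qiao. Code equivalence and group isomorphism. In \emph{SODA}, 2011.

\bibitem[Bec12]{Bec12} O.~Becker. The minimal degree of permutation representations of finite groups. arXiv:1204.1668, 2012.

\bibitem[Beh46]{Beh46} F.~A. Behrend. On sets of integers which contain no three terms in arithmetical progression. \emph{Proc. Nat. Acad. Sci. USA} 32, 1946.

\bibitem[BG11]{BG11} H.~Behravesh and G.~Ghaffarzadeh. Minimal degree of faithful quasi-permutation representations of $p$-groups. \emph{Algebra Colloq.} 18, 2011.

\bibitem[BGK17]{BGK17} T.~P. Berger, C.~T. Gueye, and J.~B. Klamti. A NP-complete problem in coding theory with application to code based cryptography. In \emph{Codes, Cryptology and Information Security}, 2017.

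\bibitem[BLM93]{BLM93} Y.~Birk, N.~Linial, and R.~Meshulam. On the uniform-traffic capacity of single-hop interconnections employing shared directional multichannels. \emph{IEEE Trans. Inform. Theory} 39, 1993.

\bibitem[CFG+17]{Cyg17} M.~Cygan, F.~V. Fomin, A.~Golovnev, A.~S. Kulikov, I.~Mihajlin, J.~Pachocki, and A.~Soca{\l}a. Tight lower bounds on graph embedding problems. \emph{J. ACM} 64, 2017.

\bibitem[Dad81]{Dad81} E.~C. Dade. Monomial characters and normal subgroups. \emph{Math. Z.} 178, 1981.

\bibitem[DT24]{DT24} B.~Das and D.~Thakkar. The minimal faithful permutation degree of groups without Abelian normal subgroups. In \emph{STOC}, 2024. Journal version in \emph{SIAM J. Comput.}, 2026.

\bibitem[EST10]{EST10} B.~Elias, L.~Silberman, and R.~Takloo-Bighash. Minimal permutation representations of nilpotent groups. \emph{Experiment. Math.} 19, 2010.

\bibitem[Gor80]{Gor80} D.~Gorenstein. \emph{Finite Groups}. Chelsea, second edition, 1980.

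\bibitem[GST26]{GST26} J.~A. Grochow, P.~Srivastava, and D.~Thakkar. Algorithms for finite group epimorphism testing. arXiv:2609.07429, 2026. Preliminary version in \emph{ICALP}, 2026.

\bibitem[IP01]{IP01} R.~Impagliazzo and R.~Paturi. On the complexity of $k$-SAT. \emph{J. Comput. System Sci.} 62, 2001.

\bibitem[IPZ01]{IPZ01} R.~Impagliazzo, R.~Paturi, and F.~Zane. Which problems have strongly exponential complexity? \emph{J. Comput. System Sci.} 63, 2001.

\bibitem[Joh71]{Joh71} D.~L. Johnson. Minimal permutation representations of finite groups. \emph{Amer. J. Math.} 93, 1971.

\bibitem[KL90]{KL90} W.~M. Kantor and E.~M. Luks. Computing in quotient groups. In \emph{STOC}, 1990.

\bibitem[LST25]{LST25} M.~Levet, P.~Srivastava, and D.~Thakkar. Complexity of constructing minimal faithful permutation representations for Fitting-free groups. arXiv:2501.16039. Preliminary version in \emph{FCT}, 2025.

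\bibitem[LT24]{LT24} A.~Lucchini and D.~Thakkar. The minimum generating set problem. \emph{J. Algebra} 640, 2024.

\bibitem[QST11]{QST11} Y.~Qiao, J.~Sarma, and B.~Tang. On isomorphism testing of groups with normal Hall subgroups. In \emph{STACS}, 2011.

\bibitem[RS78]{RS78} I.~Z. Ruzsa and E.~Szemer\'edi. Triple systems with no six points carrying three triangles. In \emph{Combinatorics (Keszthely, 1976)}, North-Holland, 1978.

\bibitem[Ser77]{Ser77} J.-P. Serre. \emph{Linear Representations of Finite Groups}. Springer, 1977.

\bibitem[Sha89]{Sha89} A.~Shamir. An efficient identification scheme based on permuted kernels. In \emph{CRYPTO}, 1989.

\bibitem[Skr18]{Skr18} S.~V. Skresanov. Subgroups of minimal index in polynomial time. arXiv:1807.11773, 2018.

\bibitem[Tau55]{Tau55} D.~R. Taunt. Remarks on the isomorphism problem in theories of construction of finite groups. \emph{Proc. Cambridge Philos. Soc.} 51, 1955.

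\end{thebibliography}

\appendix

\section{Deferred proofs}\label{app}

\noindent\textbf{Proof of Observation~\ref{obs:general}.}
Every subgroup of $G$ is generated by at most $\log n$ elements, so all subgroups can be listed in time $n^{O(\log n)}$. Form a directed graph whose vertices are the normal subgroups of $G$. For each normal subgroup $X$ and each subgroup $H$, add an edge of length $[G:H]$ from $X$ to the intersection of $X$ with the core of $H$. Walks from $G$ to $1$ correspond to families of subgroups whose cores intersect trivially. Hence $\mu(G)$ is the distance from $G$ to $1$, which can be computed in time polynomial in the size of the graph. \qed

\medskip
\noindent\textbf{Proof of Lemma~\ref{lem:behrend}.}
The equation $x+y=2z$ is invariant under translation, so it suffices to color the integers $0\le x<2T$. Let $k=\lceil\sqrt{\log T}\rceil$ and $b=2^{k+1}$, so that $b^k\ge2T$. Write $x$ with $k$ digits $x_i$ in base $b$. The color of $x$ records the set $\{i:x_i\ge b/2\}$ and the number $\sum_ix_i^2$. There are at most $2^kkb^2=2^{O(\sqrt{\log T})}$ colors.

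Suppose that $x,y,z$ have the same color and $x+y=2z$. The digits $x_i,y_i,z_i$ lie in the same half of their range, so $|x_i+y_i-2z_i|<b$ for every $i$. Since $\sum_i(x_i+y_i-2z_i)b^i=0$, each of these coefficients is zero. Therefore
\[
\sum_i(x_i-y_i)^2=2\sum_ix_i^2+2\sum_iy_i^2-4\sum_iz_i^2=0,
\]
and so $x=y=z$. \qed

\end{document}
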